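\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hc}{\mathcal{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Circular Furstenberg sets via point-line incidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the lower bounds of Green, Harris, Ou, Ren, and Tammen for the dimension of circular and sine wave $(u,v)$-Furstenberg sets. Local smoothing and trilinear restriction are replaced by elementary facts about lines and the chain rule for entropy. The proof works for every smooth cinematic family.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $0<u\leq 1$ and $0\leq v\leq 3$, and consider a family of plane curves indexed by $z\in\R^3$. A \emph{$(u,v)$-Furstenberg set} for the family is a set $F\subseteq\R^2$ that meets the curve with index $z$ in Hausdorff dimension at least $u$, for all $z$ in a nonempty set $E$ with $\dim E\geq v$. In the \emph{circular} case, $z$ consists of the centre and radius of a circle. In the \emph{sine wave} case, the curve is the graph of $(z_1\cos x+z_2\sin x+z_3)/\sqrt2$ over $[0,2\pi]$. We give an elementary proof of the following theorem of Green, Harris, Ou, Ren, and Tammen \cite[Theorem~1.1]{GHORT}.

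\begin{theorem}\label{main}
Every circular or sine wave $(u,v)$-Furstenberg set $F$ satisfies
\begin{align}
\dim F&\geq\min\{4u+v-3,\ u+1\},\label{d1}\\
\dim F&\geq\min\{2u+\tfrac{2v}{3}-1,\ u+1\},\label{d2}\\
\dim F&\geq u+\tfrac v3.\label{d3}
\end{align}
\end{theorem}

The two cases are treated together. Let $f_z(x)$ be a smooth function of $(z,x)$ on an open subset of $\R^3\times\R$. The graphs of the $f_z$ form a \emph{cinematic family} if the jet map
\[ j_x(z)=\big(f_z(x),f_z'(x),f_z''(x)\big) \]
has invertible derivative in $z$ everywhere.

\begin{theorem}\label{cinematic}
The bounds \eqref{d1}--\eqref{d3} hold for every cinematic family.
\end{theorem}

This contains \cite[Theorem~1.2]{GHORT}, since $2u+v-2\leq 2u+\frac{2v}3-1$. In \cite{GHORT}, the bound \eqref{d2} was obtained only for circles and sine waves.

For circles, the case $u=1$ is due to Wolff \cite{wolff97,wolff00}, and \eqref{d3} is due to Liu \cite{liu}. The complementary bound $u+\min\{u,v\}$ was proved by F\"assler, Liu, and Orponen \cite{FLO}, and for more general curves by Zahl \cite{zahl}. The proof of \eqref{d1} in \cite{GHORT} rests on sharp local smoothing \cite{GWZ} and, for sine waves, on its variable coefficient version or on small cap decoupling. The proof of \eqref{d2} there rests on trilinear restriction \cite{BCT}. Recently Xie \cite{xie} used refined decoupling for the cone to obtain $\dim F\geq u+1$ in the larger range $2u+v\geq3$; we do not recover that range.

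The proof below uses none of these results, and it involves neither the Fourier transform nor induction on scales. Beyond calculus, it needs only the basic properties of Shannon entropy and the almost everywhere differentiability of Lipschitz functions on an interval.

\subsection{Description of the approach}
Here is an informal account of \eqref{d1}. We pass to a scale $\delta$ at which thickening the curves by a factor $S$ multiplies the number of incidences by much less than $S$. Pick a typical incident curve and point, and an interval of length $\delta^a$ around the point. Let $\delta^{-W(a)}$ be the number of curves that stay within $\delta$ of the chosen one over this interval. Let $\delta^{-\lambda(a)}$ be the number of incident points per unit length there. The aim is to show that $W'\leq3\lambda'$.

Staying within $\delta$ fixes the slope to accuracy $\delta^{1-a}$ and the curvature to accuracy $\delta^{1-2a}$. So $W'=d_1+2d_2$, where $d_1$ and $d_2$ are the rates at which the slopes and curvatures of the curves through the point branch at these scales. Once the curvature is fixed, the curves look like lines, and an $L^2$ bound gives $d_1\leq\lambda'$. The graphs of the \emph{derivatives} $f_z'$ also look like lines, whose slopes are the curvatures. Since two points determine a line, these lines form a family of dimension at least $2d_2$, which leads to $W'\geq3d_2$. Together these give $W'=3W'-2W'\leq3d_1\leq3\lambda'$.

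The second step needs two points that are further apart than the tangency allows. We make room for them by thickening the curves slightly. The main observation is that the resulting inequalities telescope, so the cost of thickening is paid once over arbitrarily many steps.

Several ingredients are borrowed. The choice of scale and the $L^2$ bound are a form of the high-low method of \cite{GSW}, which was applied to Furstenberg sets in \cite{furen,GHORT}; see \cite{DOW} for a similar choice of scale. The difference of two strips in Lemma~\ref{lines} goes back to Roth \cite{roth}. Xie \cite{xie} applies the planar high-low bound to tangent rectangles of length $\delta^{1/2}$, and we apply it at every length. Lipschitz and submodular branching functions were developed for point-line pairs by Cohen, Pohoata, and Zakharov \cite{CPZ}, and we use an analogue for second order jets. The use of three separated arcs comes from \cite{liu,GHORT}. For \eqref{d2} we apply the entropy proof of the Loomis--Whitney inequality one scale at a time, in the manner of Guth's proof of multilinear Kakeya \cite{guth}.

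\subsection{Notation}
Throughout, $\delta\to0$ along a sequence of dyadic numbers. Constants in $\lesssim$ and $O(\cdot)$ may depend on all fixed parameters, but not on $\delta$. We write $A\lessapprox B$ for $A\leq\delta^{-o(1)}B$, and $A\approx B$ if also $B\lessapprox A$. We write $[t]_a$ for the dyadic interval containing $t$ with length in $(\delta^a/2,\delta^a]$. For vectors this is applied to each coordinate, with one common exponent or with a vector of exponents.

Entropy $H$, mutual information $I$, and $\log$ are taken to base $1/\delta$. \emph{Relations involving them hold up to an additive $o(1)$.} We say that $X$ \emph{determines} $Y$ if each value of $X$ is compatible with $\lessapprox1$ values of $Y$. In that case $H(Y\mid X)=0$.

\subsection{Outline}
Section~\ref{incidence} proves a single incidence theorem, and Section~\ref{conversion} deduces Theorems~\ref{main} and~\ref{cinematic} from it.

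\section{Incidence bounds}\label{incidence}

\subsection{Local geometry and the incidence theorem}
Fix a cinematic family. Put $\gamma=\nabla_zf_z(x)$ and $e(z,x)=\gamma\times\gamma'$, where primes denote derivatives in $x$. Every point of the domain has a neighbourhood $U\times I_0$, with $U$ a closed ball and $I_0$ a closed interval of length at most $1$, on which the following hold. If $g=f_z-f_{z'}$, if $x\in I_0$, and if $x_1,x_2,x_3\in I_0$ are $w$-separated, then
\begin{gather}
\|g\|_{C^2(I_0)}\sim|z-z'|\sim|j_x(z)-j_x(z')|,\label{jet}\\
|z-z'|\lesssim w^{-2}\max_i|g(x_i)|,\label{three}\\
\big|\det\big(e(z,x_1),e(z,x_2),e(z,x_3)\big)\big|\gtrsim w^3.\label{transverse}
\end{gather}
Indeed, \eqref{jet} follows from the inverse function theorem. By the mean value theorem, each of $g,g',g''$ is bounded somewhere by a constant times the right side of \eqref{three}. Applying \eqref{jet} at the point found for $g''$ gives \eqref{three} with an extra term $O(|I_0||z-z'|)$, which is absorbed if $I_0$ is short. Finally, \eqref{transverse} follows by taking divided differences, since $\det(e,e',e'')=\det(\gamma,\gamma',\gamma'')^2\neq0$. We call $U\times I_0$ a \emph{patch}, and fix one for this section. Intervals on the $x$-axis are tacitly intersected with $I_0$.

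Call $b=(b_0,b_1,b_2)$ \emph{$a$-stable} if $b_0-b_1$ and $b_1-b_2$ lie in $[0,a]$. For such $b$ and $|x-\tilde x|\leq\delta^a$, \eqref{jet} and two integrations show that
\begin{equation}\label{stable}
|g^{(i)}(x)|\lesssim\delta^{b_i}\ \ (i=0,1,2)\quad\Longrightarrow\quad|g^{(i)}(\tilde x)|\lesssim\delta^{b_i}\ \ (i=0,1,2).
\end{equation}

\begin{theorem}\label{incidencethm}
Fix $0<s<1$ and $\alpha,v>0$. For each $\delta$ in a sequence tending to $0$, let $Z\subseteq U$ and $P\subseteq I_0\times\R$ be nonempty finite sets, and let $N\geq|P|$, with $|Z|,N\leq\delta^{-O(1)}$. Let $I_1,I_2,I_3\subseteq I_0$ be intervals at mutual distance $\approx1$, and put
\[ P_j(z,\rho)=\{(x,y)\in P: x\in I_j,\ |y-f_z(x)|\leq\rho\}. \]
Assume that:
\begin{enumerate}
\item[(i)] each dyadic $\delta$-cube contains $\lessapprox\delta^v|Z|$ points of $Z$, and each dyadic $\delta$-square contains $\lessapprox\delta^\alpha N$ points of $P$;
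\item[(ii)] for each $j$, the numbers $|P_j(z,\delta)|$, $z\in Z$, agree up to a factor $2$ and are at least $\delta^sN$;
\item[(iii)] $|P_j(z,\rho)|\lesssim(\rho/\delta)^s|P_j(z,\delta)|$ for all $j$, all $z\in Z$, and all $\rho\geq\delta$.
\end{enumerate}
Then
\begin{align}
v&\leq s+3(1-\alpha+s),\label{i1}\\
\tfrac23v&\leq s+(1-\alpha+s),\label{i2}\\
\tfrac13v&\leq s.\label{i3}
\end{align}
\end{theorem}

The rest of this section proves Theorem~\ref{incidencethm}.

\subsection{Counting via entropy}
We omit the index $j$ when only one interval $I_j$ is involved. Let $\I(\rho)$ be the set of pairs $(z,p)$ with $z\in Z$ and $p\in P(z,\rho)$, and let $\I=\I(\delta)$. By (iii),
\begin{equation}\label{thick}
|\I(\rho)|\lesssim(\rho/\delta)^s|\I|\qquad(\rho\geq\delta).
\end{equation}
For $\omega=(z,p)\in\I$, write $p=(x,y)$, $y'=f_z'(x)$, and $y''=f_z''(x)$. Define an arc of points and a box of curves by
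\begin{align*}
A(\omega;a,\epsilon)&=\{(\tilde x,\tilde y)\in P(z,\delta^{1-\epsilon}):[\tilde x]_a=[x]_a\},\\
B_C(\omega;b)&=\{z'\in Z:|(f_{z'}-f_z)^{(i)}(x)|\leq C\delta^{b_i}\text{ for }i=0,1,2\}.
\end{align*}
Here $a\in[0,1]$, $\epsilon\geq0$, and the $b_i$ are rational, and $C\geq2$ is an integer.

Consider all quadruples $(z,p_1,p_2,p_3)$ with $z\in Z$ and $p_j\in P_j(z,\delta)$. The sizes of the arcs and boxes of the three pairs $(z,p_j)$ form a countable list of functions of the quadruple, with values in $[1,\delta^{-O(1)}]$. Pigeonhole dyadically an initial segment of this list, whose length tends to infinity slowly enough, and pass to a diagonal subsequence. We obtain a proportion $\approx1$ of the quadruples on which, for each $j$ and each fixed choice of parameters,
\[ |A(\omega;a,\epsilon)|\approx\delta^{-n(a,\epsilon)},\qquad|B_C(\omega;b)|\approx\delta^{-\beta_C(b)} \]
uniformly, with exponents independent of $\delta$. Put
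\[ n(a)=n(a,0),\qquad M(b_1,b_2)=\beta_2(1,b_1,b_2),\qquad\beta(b)=\sup_C\beta_C(b). \]

From now on, $(z,p_1,p_2,p_3)$ is chosen uniformly at random from the retained quadruples. Let $\Omega\subseteq\I$ be the set of values of $(z,p)$. By (ii), each value of $z$ has probability $\lessapprox1/|Z|$, and each value of $(z,p)$ has probability $\lessapprox1/|\I|$. In particular $H(z,p)=\log|\I|$.

\begin{lemma}\label{dictionary}
The variable $(z,[x]_a)$ takes $\lessapprox\delta^{n(a)}|\I|$ values, and
\begin{align*}
n(a)&=H(p\mid z,[x]_a),& n(a,\epsilon)&\leq n(a)+s\epsilon,\\
M(b_1,b_2)&=H(z\mid p,[y']_{b_1},[y'']_{b_2}),&\beta(1-\epsilon,b_1,b_2)&\leq M(b_1,b_2)+s\epsilon.
\end{align*}
\end{lemma}
\begin{proof}
Suppose that $X=(p,[y']_{b_1},[y'']_{b_2})$ takes $L$ values, and choose a representative $\omega=(z,p)\in\Omega$ of each. The sets $B_C(\omega;1-\epsilon,b_1,b_2)\times\{p\}$ have bounded overlap and lie in $\I((C+1)\delta^{1-\epsilon})$. So \eqref{thick} gives
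\[ \beta_C(1-\epsilon,b_1,b_2)-s\epsilon\leq\log|\I|-\log L\leq H(z,p)-H(X)=H(z\mid X). \]
Also $H(z\mid X)\leq M(b_1,b_2)$, since $X$ confines $z$ to the box $B_2(\omega;1,b_1,b_2)$ of its representative. This proves the second line, with the equality coming from $\epsilon=0$. The other claims follow in the same way from $X=(z,[x]_a)$ and the disjoint sets $\{z\}\times A(\omega;a,\epsilon)$.
\end{proof}

By the chain rule, $n$ and $M$ are nonincreasing and $1$-Lipschitz in each variable, so they extend to real arguments. For $0\leq a\leq1$, define
\[ V(a)=(p,[y']_{1-a},[y'']_{1-2a}),\qquad W(a)=M(1-a,1-2a),\qquad\lambda(a)=a+n(a). \]
Then $W(a)=H(z\mid V(a))$. Both $W$ and $\lambda$ are nondecreasing, with Lipschitz constants $3$ and $1$ respectively.

Let $h=H([z]_1)$, so that $h\geq v$ by (i). By (i) and (ii), $n(1)\leq\log N-\alpha$ and $n(0)=H(p\mid z)\geq\log N-s$. Since $H(p)\leq\log N$, it follows that $W(1)=H(z\mid p)\geq H(z)-s$. By \eqref{jet}, $V(0)$ determines $[z]_1$, so $W(0)\leq H(z)-h$. Therefore
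\begin{equation}\label{ends}
W(1)-W(0)\geq h-s,\qquad\lambda(1)-\lambda(0)\leq1-\alpha+s.
\end{equation}

For each dyadic interval $J$, let $x_J$ be the left endpoint of $J\cap I_0$. Define
\[ T(a,b)=\big(J,[j_{x_J}(z)]_b\big),\qquad J=[x]_a. \]
This is a function of $(z,J)$. If $b$ is $a$-stable, then by \eqref{stable} the variables $(x,T(a,b))$ and $(x,[j_x(z)]_b)$ determine each other.

\subsection{Slopes via an \texorpdfstring{$L^2$}{L2} bound for lines}

\begin{lemma}\label{lines}
Let $K\geq2$ and $S\geq C\geq1$, and let $\Q\subseteq\mathbb Z^2\cap([0,K]\times\R)$ be finite. Put
\[ \psi=1_{[-C,C]}-\frac CS1_{[-S,S]},\qquad\Phi(\sigma,\tau)=\sum_{(X,Y)\in\Q}\psi(Y-\sigma X-\tau). \]
Then $\int_{-C}^C\int_\R\Phi^2\,d\tau\,d\sigma\lesssim_CS(\ln K)|\Q|$.
\end{lemma}
\begin{proof}
The function $\phi=\psi*\psi$ is supported in $[-2S,2S]$, has integral zero, and satisfies $\|\phi\|_1+\|\phi\|_\infty\lesssim_C1$. Expand the square. A pair of points with difference $(X,Y)$ contributes $\int_{-C}^C\phi(Y-\sigma X)\,d\sigma$, which is $O_C(1/(1+|X|))$. This integral vanishes unless one of $Y\pm CX$ lies in $[-2S,2S]$, which leaves $O(S)$ values of $Y$ for each $X$. Now sum over $|X|\leq K$.
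\end{proof}

\begin{lemma}\label{slopes}
For rational $0<r\leq a\leq1-r$,
\[ M(1-a-r,1-2a)-M(1-a,1-2a)\leq\lambda(a+r)-\lambda(a). \]
\end{lemma}
\begin{proof}
Write the left side as $M_1-M_0$. Put $K=2\delta^{-r}$ and $m=\delta^{n(a+r)-n(a)}$. We must show that $\delta^{M_0-M_1}\lessapprox K/m$. We refer to the intervals $[\,\cdot\,]_{a+r}$ as \emph{short}.

Call a value $(z,J)$ of $(z,[x]_a)$ \emph{rich} if its probability is at least half the average over all values. Rich values have total probability at least $1/2$, and each has probability $\lessapprox\delta^{-n(a)}/|\I|$. So there are $\gtrapprox\delta^{n(a)}|\I|$ of them. By Lemma~\ref{dictionary}, each arises from $\gtrapprox\delta^{-n(a)}$ elements of $\Omega$, whose points therefore lie over $\gtrapprox m$ short intervals.

\emph{Reduction to lines.} Split $\Omega$ into classes according to the value of $T(a,b^*)$, where $b^*=(1-a-r,1-a-r,1-2a)$ is $a$-stable. Consider one class, with interval $J$, and fix a curve $z_0$ in it. For each curve $z$ of the class, $g_z=f_z-f_{z_0}$ satisfies $|g_z'|\lesssim\delta^{1-a-r}$ and $|g_z''|\lesssim\delta^{1-2a}$ on $J$. Number the short intervals in $J$ from left to right by $X=0,1,\dots$, so that $X\leq K$, and let $\ell$ be their dyadic length. By Taylor's theorem, on the $X$-th interval,
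\begin{equation}\label{flat}
\frac{g_z}{\delta}=\sigma_zX+\tau_z+O(1),\qquad\sigma_z=\frac{\ell g_z'(x_J)}{\delta}=O(1),\quad\tau_z=\frac{g_z(x_J)}{\delta}.
\end{equation}
Give a point $(x,y)$ over that interval the \emph{label} $(X,\lfloor(y-f_{z_0}(x))/\delta\rfloor)$. Let $\Q$ be the set of labels of points occurring in the class. For each $Q\in\Q$, choose $\omega_Q$ in the class with label $Q$, and put $A_Q=A(\omega_Q;a+r,0)$. By \eqref{flat}, all points of $A_Q$ have labels within $O(1)$ of $Q$. In particular, the sets $A_Q$ have bounded overlap.

\emph{The bound in one class.} Fix a rational $\epsilon>0$. Define $\Phi$ as in Lemma~\ref{lines}, with $C$ a large constant and $S$ a small constant multiple of $\delta^{-\epsilon}$. Let $(z,J)$ be rich, arising from an element $\omega$ of the class, and let
\[ (\sigma,\tau)\in R_z:=[\sigma_z,\sigma_z+1/K]\times[\tau_z,\tau_z+1]. \]
There are $\gtrapprox m$ labels within vertical distance $C$ of the line $Y=\sigma X+\tau$. If $Q$ is within vertical distance $S$ of this line, then $A_Q\subseteq A(\omega;a,\epsilon)$. By Lemma~\ref{dictionary} there are $\lessapprox S^sm$ such $Q$. Since $s<1$, it follows that $\Phi\gtrapprox m$ on $R_z$.

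If $R_{z'}$ meets $R_z$, then \eqref{stable} gives $z'\in B_{C'}(\omega;1,1-a,1-2a)$ for a constant $C'$. So the rectangles have overlap $\lessapprox\delta^{-M_0}$, and Lemma~\ref{lines} yields
\begin{equation}\label{oneclass}
\#\{\text{rich }(z,J)\text{ in the class}\}\cdot m^2/K\lessapprox\delta^{-M_0}S|\Q|.
\end{equation}

\emph{Summing over classes.} The triple $b=(1,1-a-r,1-2a)$ is $(a+r)$-stable, so each product $B_2(\omega_Q;b)\times A_Q$ lies in $\I(O(\delta))$. These products have bounded overlap as both the class and $Q$ vary. Indeed, an element of such a product fixes $J$. It leaves $O(1)$ choices of class, because $B_2(\omega_Q;b)\subseteq B_2(\omega_Q;b^*)$ and $b^*$ is $a$-stable. It then leaves $O(1)$ choices of $Q$. Hence, by \eqref{thick},
\[ \sum_{\text{classes}}|\Q|\lessapprox\delta^{M_1+n(a+r)}|\I|. \]
Summing \eqref{oneclass} gives $\delta^{n(a)}m^2/K\lessapprox S\delta^{M_1-M_0+n(a+r)}$, that is, $\delta^{M_0-M_1}\lessapprox SK/m$. Let $\epsilon\to0$.
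\end{proof}

For a rational step $r>0$, the part of $W(a)-W(a-r)$ due to curvature is
\[ G(a)=M(1-a,1-2a)-M(1-a,1-2a+2r)=H\big([y'']_{1-2a+2r}\mid V(a)\big). \]
Lemma~\ref{slopes}, with $a-r$ in place of $a$, says that
\begin{equation}\label{upper}
W(a)-W(a-r)\leq G(a)+\lambda(a)-\lambda(a-r)\qquad(2r\leq a\leq1).
\end{equation}

\subsection{Curvatures via pairs of points}
We use a thickened version of $W$,
\[ W_r(a)=\beta(1-4r,\,1-a-2r,\,1-2a). \]
By Lemma~\ref{dictionary} and the Lipschitz property of $M$,
\begin{equation}\label{compare}
W(a)\leq W_r(a)\leq W(a)+6r.
\end{equation}

\begin{lemma}\label{curvatures}
Let $a,r,\epsilon$ be rational, with $4r\leq a\leq1$ and $0<\epsilon\leq r$. Put $c=a-2r$, and suppose that $n(c+\epsilon)<n(c)$. Then
\[ W_r(a)-W_r(a-2r)\geq2G(a)+G(a-r)-2\epsilon. \]
\end{lemma}
\begin{proof}
The three triples
\[ b=(1-4r,1-a-2r,1-2a),\qquad b'=b+(0,2r,2r),\qquad b''=b+(0,2r,4r) \]
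are $c$-stable, and the left side of the claim is $\beta(b)-\beta(b'')$. Let $T=T(c,b)$, $T'=T(c,b')$, and $T''=T(c,b'')$, so that each refines the previous one. Let $J=[x]_c$.

Some value of $T$ splits into $\gtrapprox\delta^{-H(T''\mid T)}$ values of $T''$. Choose a representative $\omega_i\in\Omega$ of each. For any $C$, \eqref{stable} shows that the boxes $B_C(\omega_i;b'')$ have bounded overlap and lie in $B_{C'}(\omega_1;b)$ for some $C'$. Hence
\begin{equation}\label{packing}
\beta(b)-\beta(b'')\geq H(T''\mid T)=H(T'\mid T)+H(T''\mid T').
\end{equation}

Write $V=V(a)$. By stability, $V$ determines $T$, and $(V,T')$ determines $[y'']_{1-2a+2r}$. Likewise $V(a-r)$ determines $T'$, and $(V(a-r),T'')$ determines $[y'']_{1-2a+4r}$. Thus
\begin{equation}\label{onepoint}
H(T'\mid T,V)\geq G(a),\qquad H(T''\mid T')\geq G(a-r).
\end{equation}

We now bring in a second point. Let $(\tilde z,\tilde p)$ be a conditionally independent copy of $(z,p)$ given $T'$, with corresponding variables $\tilde x$ and $\tilde V$. Then
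\[ I(T';V,\tilde V\mid T)=H(V,\tilde V\mid T)-2H(V\mid T')\leq2I(T';V\mid T), \]
which rearranges to
\begin{equation}\label{twopoint}
H(T'\mid T)\geq2H(T'\mid T,V)-H(T'\mid T,V,\tilde V).
\end{equation}
By \eqref{packing}--\eqref{twopoint}, it remains to show that $H(T'\mid T,V,\tilde V)\leq2\epsilon$.

Given $(\tilde z,J)$, the points $x$ and $\tilde x$ are independent. The variable $(\tilde z,J)$ takes $\lessapprox\delta^{n(c)}|\I|$ values. For each value, there are $\lessapprox\delta^{-n(c+\epsilon)}$ pairs $(\tilde z,\tilde p)\in\Omega$ with $\tilde x$ within $\delta^{c+\epsilon}$ of any prescribed point, and each pair has probability $\lessapprox1/|\I|$. Therefore
\[ \mathbb P\big(|x-\tilde x|\leq\delta^{c+\epsilon}\big)\lessapprox\delta^{n(c)-n(c+\epsilon)}, \]
and the exponent is positive. Since $T'$ takes $\delta^{-O(1)}$ values, this event contributes $o(1)$ to the entropy.

Fix a value of $(T,V,\tilde V)$ with $|x-\tilde x|>\delta^{c+\epsilon}$. It specifies $f_z'(x)$ to within $\delta^{b_1'}$. It also specifies $f_z'(\tilde x)$ to within $O(\delta^{b_1'})$, because $z$ and $\tilde z$ share the value of $T'$. Let $g$ be the difference of two functions $f_z$ compatible with the fixed value. The mean value theorem gives $\xi\in J$ with
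\[ |g''(\xi)|\lesssim\delta^{b_1'-c-\epsilon}=\delta^{b_2'-\epsilon}. \]
Since $T$ is fixed and $a\geq4r$, we also have $|g(\xi)|+|g'(\xi)|\lesssim\delta^{b_1}\leq\delta^{b_2'}$. By \eqref{jet}, $|g''|\lesssim\delta^{b_2'-\epsilon}$ on $J$, and integrating from $x$ gives $|g'|\lesssim\delta^{b_1'-\epsilon}$ on $J$. As $b_0'=b_0$, this leaves $O(\delta^{-2\epsilon})$ values of $T'$.
\end{proof}

\begin{proof}[Proof of \eqref{i1}]
By \eqref{ends}, it suffices to show that $W'(a_0)\leq3\lambda'(a_0)$ at every $a_0\in(0,1)$ where both derivatives exist. This is clear if $\lambda'(a_0)=1$, so assume that $n'(a_0)=\lambda'(a_0)-1<0$.

Fix an integer $L\geq1$. Let $r\to0$ through the rationals, put $\epsilon=r/L$, and choose a rational $a$ within $r$ of $a_0$. For $|t-a_0|\leq(2L+1)r$ and $r$ small, differentiability at $a_0$ gives $n(t+\epsilon)<n(t)$. With \eqref{upper}, it also gives
\[ G(t)\geq r\big(W'(a_0)-\lambda'(a_0)\big)-o(r). \]
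Add the conclusions of Lemma~\ref{curvatures} at $a,a-2r,\dots,a-2(L-1)r$. The left sides telescope, and we use \eqref{compare} only at the two ends:
\[ 2LrW'(a_0)+6r\geq3Lr\big(W'(a_0)-\lambda'(a_0)\big)-2r-o(r). \]
Thus $W'(a_0)\leq3\lambda'(a_0)+8/L$. Let $L\to\infty$.
\end{proof}

\subsection{Incidences on three separated arcs}

\begin{proof}[Proof of \eqref{i3}]
By \eqref{three}, $(p_1,p_2,p_3)$ determines $[z]_1$. By (ii), we have $H(p_1,p_2,p_3\mid z)\geq3(\log N-s)$. Hence $v\leq h\leq I(z;p_1,p_2,p_3)\leq3s$.
\end{proof}

\begin{proof}[Proof of \eqref{i2}]
We restore the index $j$. Let $1/r$ be a large even integer, and sum \eqref{upper} over the multiples $a$ of $r$ in $[2r,1]$. Among these, $G_j(1/2)\leq2r$ and $G_j(a)=0$ for $a>1/2$. So \eqref{ends} gives
\begin{equation}\label{summed}
h-s\leq1-\alpha+s+\sum_{2r\leq a<1/2}G_j(a)+5r.
\end{equation}
Let $D=([x_1]_{2r},[x_2]_{2r},[x_3]_{2r})$, so that $H(D)\leq6r$. Fix $a$ in the sum and put $t=1-2a$. Then $t\geq2r$ and $1-a\geq t+2r$. Since $V_j(a-r)$ refines both $V_j(a)$ and $[y_j'']_{t+2r}$,
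\begin{equation}\label{freeze}
G_j(a)\leq H\big([y_j'']_{t+2r}\mid V_j(a),D\big)+H(D\mid V_j(a))-H(D\mid V_j(a-r)).
\end{equation}

For each value of $([z]_t,D)$, fix $z^0\in[z]_t\cap U$ and $x_j^0\in[x_j]_{2r}\cap I_j$. The vectors $e_j=e(z^0,x_j^0)$ have length $\sim1$, and their determinant has size $\approx1$ by \eqref{transverse}. Write $z=z^0+\sum_jc_je_j$, and put $\zeta_j=[c_j]_{t+2r}$. Given $([z]_t,D)$, the variables $(\zeta_1,\zeta_2,\zeta_3)$ and $[z]_{t+2r}$ determine each other.

By \eqref{jet}, $V_j(a)$ determines $[z]_t$. If $z$ and $z'$ are compatible with the same value of $(V_j(a),[z]_t,D)$, then $f_z-f_{z'}$ and its derivative are $O(\delta^{t+2r})$ at $x_j$. Linearising at $(z^0,x_j^0)$ costs $O(\delta^t(\delta^t+\delta^{2r}))$, so the inner products of $z-z'$ with $\gamma(z^0,x_j^0)$ and $\gamma'(z^0,x_j^0)$ are $O(\delta^{t+2r})$. In other words, $z-z'$ is within $O(\delta^{t+2r})$ of $\R e_j$. Thus $(V_j(a),D)$ determines $[z]_t$ and the two $\zeta_i$ with $i\neq j$. Together with $\zeta_j$, it determines $[y_j'']_{t+2r}$. Hence
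\[ H\big([y_j'']_{t+2r}\mid V_j(a),D\big)\leq H\big(\zeta_j\mid[z]_t,D,(\zeta_i)_{i<j}\big). \]
By the chain rule, the sum of the right sides over $j$ is at most $H([z]_{t+2r}\mid[z]_t)$.

Now sum \eqref{freeze} over $j$ and $a$. All terms telescope, giving $\sum_j\sum_aG_j(a)\leq h+18r$. Averaging \eqref{summed} over $j$, we get $\frac23h\leq s+(1-\alpha+s)+11r$. Since $h\geq v$ and $r$ is arbitrarily small, this proves \eqref{i2}.
\end{proof}

\section{From incidence bounds to the dimension of Furstenberg sets}\label{conversion}

The discretisation below is standard; see \cite{katztao,fasslerorponen,HSY} and \cite[Section~3]{GHORT}. Choosing three arcs with a common scale at the end takes the place of the broad incidences of \cite{GHORT}.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{cinematic}]
Sine waves form a cinematic family, since their jet map is linear with determinant $2^{-3/2}$. Open upper semicircles do too, because the jet at a point recovers the centre and radius smoothly. The same holds for lower semicircles and, after swapping the axes, for left and right ones. These four semicircles cover the circle.

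If $v=0$, the bounds follow from $\dim F\geq u$. So we may assume that $v>0$ and $\dim F<u+1$. The bounds are continuous in $(u,v)$, and Hausdorff content is countably subadditive. After decreasing $u$ and $v$ slightly and shrinking $E$, we may therefore assume that for a single patch $U\times I_0$ we have $E\subseteq U$, $\Hc^v_\infty(E)>0$, and
\[ \Hc^u_\infty\{x\in I_0:(x,f_z(x))\in F\}\gtrsim1\qquad(z\in E). \]
Fix $\alpha$ and $s$ with $\dim F<\alpha<u+1$ and $\alpha-u<s<1$. Note that $s>0$. We will verify the hypotheses of Theorem~\ref{incidencethm}. Letting $s\to\alpha-u$ and $\alpha\to\dim F$ then turns \eqref{i1}, \eqref{i2}, and \eqref{i3} into \eqref{d1}, \eqref{d2}, and \eqref{d3}.

\emph{The points.} Given a large $k_0$, cover $F$ by dyadic squares whose side lengths satisfy $\sum\ell(Q)^\alpha\leq2^{-\alpha k_0}$. Call a dyadic square $R$ \emph{heavy} if $\sum_{Q\subseteq R}\ell(Q)^\alpha\geq\ell(R)^\alpha$, and replace the cover by the maximal heavy squares. This does not increase the total sum, and now $\sum_{Q\subseteq R}\ell(Q)^\alpha\leq\ell(R)^\alpha$ for every dyadic $R$.

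Since $\sum k^{-2}<\infty$, two applications of subadditivity give $k\geq k_0$ and $E'\subseteq E$ with $\Hc^v_\infty(E')\gtrsim k^{-2}$, such that $\Hc^u_\infty(\Theta_z)\gtrsim k^{-2}$ for all $z\in E'$. Here $\Theta_z$ is the set of $x\in I_0$ for which $(x,f_z(x))$ lies in a square of the cover with side $\Delta=2^{-k}$. Form $P$ by choosing one point of $I_0\times\R$ from each square of the cover with side $\Delta$ that meets this strip, and put $N=\Delta^{-\alpha}$. Then $|P|\leq N$, and each dyadic square of side $\rho\geq\Delta$ contains at most $\rho^\alpha N$ points of $P$.

\emph{The curves.} Let $Z$ be a maximal subset of $E'$ having at most $(\rho/\Delta)^v$ points in each dyadic cube of side $\rho\geq\Delta$. By maximality, each point of $E'$ lies in such a cube containing at least $\frac12(\rho/\Delta)^v$ points of $Z$. The maximal cubes with this property are disjoint and cover $E'$, so $|Z|\gtrsim k^{-2}\Delta^{-v}$.

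\emph{The arcs and the scale.} Split $I_0$ into dyadic intervals of length $w\sim k^{-4/u}$, and fix $z\in Z$. The part of $\Theta_z$ in any one interval has content $O(k^{-4})$. The intervals in which this content is less than $wk^{-3}$ contribute $O(k^{-3})$ in total. So there are $\gtrsim k^2$ intervals $I$, pairwise $w$-separated, with $\Hc^u_\infty(\Theta_z\cap I)\geq wk^{-3}$. For each of them, choose a dyadic $\delta=\delta(z,I)$ maximising
\[ \rho^{-s}N^{-1}\,\#\{(x,y)\in P:x\in I,\ |y-f_z(x)|\leq\rho\} \]
over dyadic $\rho\geq\Delta$. When $\rho$ is a large constant multiple of $\Delta$, this quantity is $\gtrsim wk^{-3}\Delta^{\alpha-u-s}$. For large $k$, the maximum is therefore at least $\Delta^{-\eta}$, where $\eta=(s-\alpha+u)/2>0$. It is also at most $\delta^{-s}$, so $\Delta\leq\delta\leq\Delta^\eta$.

There are at most $k$ possible values of $\delta$, so three of the intervals, say $I_1,I_2,I_3$, share one. Pass to a proportion $k^{-O(1)}$ of $Z$ on which $\delta$, the intervals $I_j$, and the dyadic sizes of the sets $P_j(z,\delta)$ are constant. As $k_0\to\infty$, we have $\delta\to0$, $k\approx1$, $w\approx1$, and $|Z|,N\leq\delta^{-O(1)}$. Hypothesis (i) holds by the construction of $P$ and $Z$. Hypothesis (ii) holds because the maximum is at least $1$, and (iii) holds because it is attained at $\delta$.
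\end{proof}

\begin{thebibliography}{99}
\bibitem{BCT} J.~Bennett, A.~Carbery, and T.~Tao, \emph{On the multilinear restriction and Kakeya conjectures}, Acta Math. 196 (2006).
\bibitem{CPZ} A.~Cohen, C.~Pohoata, and D.~Zakharov, \emph{Lower bounds for incidences}, arXiv:2409.07658.
\bibitem{DOW} D.~D\k{a}browski, T.~Orponen, and H.~Wang, \emph{How much can heavy lines cover?}, arXiv:2310.11219.
\bibitem{FLO} K.~F\"assler, J.~Liu, and T.~Orponen, \emph{On the Hausdorff dimension of circular Furstenberg sets}, Discrete Anal. 2024:18.
\bibitem{fasslerorponen} K.~F\"assler and T.~Orponen, \emph{On restricted families of projections in $\R^3$}, Proc. Lond. Math. Soc. 109 (2014).
\bibitem{furen} Y.~Fu and K.~Ren, \emph{Incidence estimates for $\alpha$-dimensional tubes and $\beta$-dimensional balls in $\R^2$}, J. Fractal Geom. 11 (2024).
\bibitem{GHORT} J.~Green, T.~L.~J.~Harris, Y.~Ou, K.~Ren, and S.~Tammen, \emph{Incidence bounds related to circular Furstenberg sets}, arXiv:2502.10686.
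\bibitem{guth} L.~Guth, \emph{A short proof of the multilinear Kakeya inequality}, Math. Proc. Cambridge Philos. Soc. 158 (2015).
\bibitem{GSW} L.~Guth, N.~Solomon, and H.~Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. 29 (2019).
\bibitem{GWZ} L.~Guth, H.~Wang, and R.~Zhang, \emph{A sharp square function estimate for the cone in $\R^3$}, Ann. of Math. 192 (2020).
\bibitem{HSY} K.~H\'era, P.~Shmerkin, and A.~Yavicoli, \emph{An improved bound for the dimension of $(\alpha,2\alpha)$-Furstenberg sets}, Rev. Mat. Iberoam. 38 (2022).
\bibitem{katztao} N.~H.~Katz and T.~Tao, \emph{Some connections between Falconer's distance set conjecture and sets of Furstenburg type}, New York J. Math. 7 (2001).
\bibitem{liu} J.~Liu, \emph{Dimension estimates on circular $(s,t)$-Furstenberg sets}, Ann. Fenn. Math. 48 (2023).
\bibitem{roth} K.~F.~Roth, \emph{On a problem of Heilbronn, II}, Proc. London Math. Soc. 25 (1972).
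\bibitem{wolff97} T.~Wolff, \emph{A Kakeya-type problem for circles}, Amer. J. Math. 119 (1997).
\bibitem{wolff00} T.~Wolff, \emph{Local smoothing type estimates on $L^p$ for large $p$}, Geom. Funct. Anal. 10 (2000).
\bibitem{xie} X.~Xie, \emph{Falconer estimate for circular and cinematic Furstenberg problem}, arXiv:2610.35213.
\bibitem{zahl} J.~Zahl, \emph{On maximal functions associated to families of curves in the plane}, arXiv:2307.05894.
\end{thebibliography}

\end{document}
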